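\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cC}{\mathbf{C}}
\newcommand{\cJ}{\mathbf{J}}
\newcommand{\cL}{\mathbf{L}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title{\bf A direct proof of correctness for\\contraction in associative $n$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Homotopies in an associative $n$-category can be built by contraction, a recursive algorithm which reduces a connected colimit of zigzags to one colimit of finite total orders and a list of colimits in a base category. Reutter and Vicary proved that the algorithm succeeds exactly when the colimit exists, and that it then returns the colimit. Their argument passes through opfibrations and a free completion of the base category.

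We give a short proof from the definitions. One formula describes the morphisms between any two cocones on a connected diagram of zigzags, and both directions of the theorem can be read off from it. A separate argument then removes the hypothesis that the base category has a terminal object.
\end{abstract}

\section{Introduction}

Associative $n$-categories~\cite{Dorn} are a semistrict model of higher categories, and underlie the proof assistant \emph{homotopy.io}~\cite{hio}. Their terms are encoded by iterating a construction that takes a category $\cC$ to a category $Z_\cC$ of \emph{zigzags}, or finite sequences of cospans. The \emph{contraction} operation of Reutter and Vicary~\cite{RV} shortens such a term by taking a colimit, so it depends on a method for computing connected colimits in $Z_\cC$.

Their method has two stages. It first forgets the objects of $\cC$, and takes a colimit of finite total orders. The result divides the original diagram into \emph{blocks}, and the second stage takes the colimit of each block in $\cC$. The main theorem of~\cite{RV} says that, when $\cC$ has a terminal object, this method finds every connected colimit that exists and never returns a wrong answer.

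Here we prove this theorem by describing all the cocones on the diagram, universal or not. A cocone $\lambda$ amounts to a cocone $w$ of total orders together with an arbitrary cocone $\lambda^k$ on each block $B^w_k$. If $\mu$ is a second cocone, lying over $u$, then
\[
\Hom(\lambda,\mu)\;\cong\;\coprod_{v\in\Hom(w,u)}\ \prod_k\ \Hom\big(\lambda^k,\ \mu^{v(k)}|_{B^w_k}\big).
\]
Both facts are checked directly from the definition of a zigzag map. The theorem follows by asking when the right-hand side has exactly one element.

\subsection{Related work}

The theorem and the algorithm are due to Reutter and Vicary~\cite[Theorem~33, Definition~28]{RV}. They first treat cocomplete $\cC$, by showing that the projection to total orders is an opfibration and applying a general result on colimits in opfibrations. They reach other categories by embedding $\cC$ in $[\cC,\mathbf{Set}]^{\mathrm{op}}$. For the converse they use an adjunction, a result on limits in comma categories, and a representability argument. The completion is needed because they push zigzags forward, which calls for pushouts that $\cC$ may lack. We restrict cocones instead, which is always possible, and none of these tools is then required. We do keep one of their ideas: testing a colimit against zigzags whose singular objects are terminal~\cite[Proposition~39]{RV}.

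We know of no other proof of the theorem. Tataru and Vicary~\cite[Lemma~40]{TVanti} state that the projection preserves connected colimits when $\cC$ is a disjoint union of categories with terminal objects, and deduce this from~\cite{RV}.

Our description of zigzag maps follows the explicit equations in~\cite{HRV,TVlayout}; what we call legs at regular heights are the \emph{diagonal slices} of~\cite{TVlayout}. Lemma~\ref{lem:cocones} is close in spirit to the explosion adjunction of~\cite{TVanti,TVlayout}, which builds on work of Heidemann~\cite{Heidemann}. Our proofs use no result from any of these papers.

\subsection{Overview of the paper}

Section~\ref{sec:zigzags} defines zigzags and blocks. Section~\ref{sec:contraction} states the algorithm and gives the complete proof of the theorem. Section~\ref{sec:general} is an addition, on which that proof does not depend: it extends the theorem to every category $\cC$.

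\subsection{Notation}

Let $[n]=\{0,\dots,n-1\}$, and let $\Delta$ be the category of the sets $[n]$, for $n\geq 0$, and monotone maps. We identify each finite total order with the corresponding $[n]$.

Diagrams are indexed by directed graphs. This includes functors, since a functor has the same cocones as its underlying map of graphs. A \emph{connected} diagram is always non-empty. For cocones $\alpha,\beta$ on one diagram, $\Hom(\alpha,\beta)$ is the set of morphisms $h$ between their apices with $h\alpha=\beta$. Thus $\alpha$ is a colimit just when $\Hom(\alpha,\beta)$ is a singleton for every $\beta$.

\section{Zigzag categories}\label{sec:zigzags}

\subsection{Zigzags and their maps}

\begin{definition}
A \emph{zigzag} $X$ of length $n\geq0$ in a category $\cC$ is a diagram
\[
X(r_0)\xrightarrow{f^X_0}X(s_0)\xleftarrow{b^X_0}X(r_1)\xrightarrow{f^X_1}\ \cdots\ \xleftarrow{b^X_{n-1}}X(r_n).
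\]
The positions $r_0,\dots,r_n$ are its \emph{regular heights}, and $s_0,\dots,s_{n-1}$ are its \emph{singular heights}.
\end{definition}

For a monotone map $\varphi:[n]\to[m]$ and $0\leq k\leq m$, put\footnote{This is the duality between finite ordinals and finite intervals, attributed to Wraith in~\cite{HRV}. Equivalently, $\varphi'(k)=\min(\{a:\varphi(a)\geq k\}\cup\{n\})$. The arXiv version of~\cite{RV} prints a maximum here, but its figures use the minimum, as do~\cite{HRV,TVlayout}.}
\[
\varphi'(k)=|\{a\in[n]:\varphi(a)<k\}|.
\]
Then $\varphi'$ is monotone, and $\varphi(a)<k$ if and only if $a<\varphi'(k)$. It follows that $(\psi\varphi)'=\varphi'\psi'$.

For $X$ of length $n$ and $k\in[m]$, the \emph{$k$th piece} of $X$ with respect to $\varphi$ is the part from $r_{\varphi'(k)}$ to $r_{\varphi'(k+1)}$ inclusive. Its singular heights are the $s_a$ with $\varphi(a)=k$. If there are none, the piece is a single regular height.

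\begin{definition}\label{def:map}
Let $X,Y$ be zigzags of lengths $n,m$. A \emph{zigzag map} $g:X\to Y$ consists of a monotone map $\varphi:[n]\to[m]$ and \emph{components} $g_a:X(s_a)\to Y(s_{\varphi(a)})$, subject to two conditions:
\begin{itemize}
\item $X(r_{\varphi'(k)})=Y(r_k)$ for $0\leq k\leq m$;
\item for each $k\in[m]$, the components on the $k$th piece of $X$ extend to a cocone $g^k$ on that piece, with apex $Y(s_k)$, first leg $f^Y_k$ and last leg $b^Y_k$.
\end{itemize}
\end{definition}

The cocone $g^k$ is unique, since a regular height of a piece either is adjacent to a singular height of that piece, or is the whole piece. In equations, the second condition says that $f^Y_k=b^Y_k$ if $\varphi^{-1}(k)$ is empty, and that
\[
g_pf^X_p=f^Y_k,\qquad g_ab^X_a=g_{a+1}f^X_{a+1}\quad(p\leq a<q),\qquad g_qb^X_q=b^Y_k
\]
if $\varphi^{-1}(k)=\{p,\dots,q\}$. These are the commutativity conditions of~\cite[Definition~7]{RV}.

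Given also $h:Y\to W$ with monotone map $\psi$, the composite $hg$ has monotone map $\psi\varphi$ and components $h_{\varphi(a)}g_a$. Its cocones are obtained by pasting. The $l$th piece of $X$ for $\psi\varphi$ consists of the $k$th pieces for $\varphi$ with $\psi(k)=l$, laid end to end; if there is no such $k$, it is one regular height. The end legs of $h_kg^k$ are $h_kf^Y_k=h^l(r_k)$ and $h_kb^Y_k=h^l(r_{k+1})$, so these cocones agree where they meet. This gives
\begin{align}
(hg)^{\psi(k)}(x)&=h_k\,g^k(x) &&\text{for $x$ in the $k$th piece of $X$,}\label{eq:comp1}\\
(hg)^{l}(r_{\varphi'(k)})&=h^l(r_k) &&\text{for $r_k$ in the $l$th piece of $Y$.}\label{eq:comp2}
\end{align}
We write $Z_\cC$ for the category of zigzags and zigzag maps. The functor $S:Z_\cC\to\Delta$ sends a zigzag of length $n$ to $[n]$, and a zigzag map to its monotone map.

\subsection{Cuts and blocks}

For the rest of the paper, $D:\cJ\to Z_\cC$ is a connected diagram. We say that a cocone $\mu$ on $D$ lies \emph{over} the cocone $S\mu$ on $SD$.

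\begin{definition}[{\cite[Definition~23]{RV}}]
The \emph{deconstruction} of $D$ is the following diagram in $\cC$. It has a vertex $(j,x)$, carrying the object $D(j)(x)$, for each $j\in\cJ$ and each height $x$ of $D(j)$. Its arrows are of three types, where $\sigma:i\to j$ ranges over the arrows of $\cJ$ and $\varphi=SD(\sigma)$:
\begin{enumerate}[label=(\roman*)]
\item the arrows of each zigzag $D(j)$;
\item the components $(i,s_a)\to(j,s_{\varphi(a)})$ of $D(\sigma)$;
\item identity arrows $(j,r_e)\to(i,r_{\varphi'(e)})$.
\end{enumerate}
\end{definition}

\begin{definition}
Let $u$ be a cocone on $SD$ with apex $[m]$. For $0\leq k\leq m$, its \emph{$k$th cut} is the set of vertices $(j,r_{u_j'(k)})$, for $j\in\cJ$. For $k\in[m]$, its \emph{$k$th block} $B^u_k$ is the full subdiagram of the deconstruction on the $k$th pieces of all the $D(j)$, taken with respect to the maps $u_j$.
\end{definition}

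So $B^u_k$ runs from cut $k$ to cut $k+1$. For $\sigma:i\to j$ as above we have $u_i'=\varphi'u_j'$, so an identity arrow joins the vertices of a cut at $j$ and at $i$. Since $\cJ$ is connected, \emph{all vertices of a cut carry the same object, and a cocone on a block containing the cut has the same leg at all of them}.

If $u=vw$, for a cocone $w$ and a monotone map $v$, then $u_j'=w_j'v'$. Hence cut $l$ of $u$ is cut $v'(l)$ of $w$, and $B^w_k\subseteq B^u_{v(k)}$.

\begin{definition}\label{def:assembly}
Suppose given a cocone $\alpha^k$ on $B^u_k$ for each $k\in[m]$. Define a zigzag $Y$ of length $m$ as follows: $Y(r_k)$ is the object on cut $k$, $Y(s_k)$ is the apex of $\alpha^k$, and $f^Y_k,b^Y_k$ are the legs of $\alpha^k$ on cuts $k,k+1$. By Definition~\ref{def:map}, restricting the $\alpha^k$ to the pieces of $D(j)$ gives a zigzag map $\mu_j:D(j)\to Y$ with $S\mu_j=u_j$. We call $\mu=(\mu_j)$ the \emph{assembly} of the $\alpha^k$.
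\end{definition}

\section{Contraction}\label{sec:contraction}

To contract a zigzag is to replace it by a single cospan, whose apex is its colimit. When the base category is itself a zigzag category, that colimit is computed as follows.

\subsection{The colimit procedure}

\begin{definition}[{\cite[Definition~28]{RV}}]\label{def:procedure}
Given a connected diagram $D:\cJ\to Z_\cC$:
\begin{enumerate}[label=(\arabic*)]
\item Take a colimit $w$ of $SD$ in $\Delta$, failing if there is none.
\item Take a colimit of each block $B^w_k$ in $\cC$, failing if some block has none.
\item Return the assembly of these colimit cocones.
\end{enumerate}
\end{definition}

\begin{remark}
In the notation of~\cite{RV}, the block $B^w_k$ is $(D_k)^*$, and our step~(2) is their step~(4.ii). Their later steps carry out the assembly one cospan at a time. They read off $f_k$ and $b_k$ from a $D(j)$ whose $k$th piece has positive length, which gives the legs on the two cuts, as here.\footnote{Such a $j$ exists. If every $w_j$ missed $k$, then the two maps to $[2]$ that jump just before and just after $k$ would agree on $w$.} If $w$ has apex $[0]$, the output is the zigzag of length $0$ on the object of the only cut.
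\end{remark}

\subsection{An example}

\begin{example}
We follow the pushout pictured in~\cite{RV}. Take zigzag maps $Y\leftarrow X\to W$ lying over $[1]\leftarrow[2]\to[2]$, where both monotone maps are constant at $0$. Step~(1) returns $[2]$. Block $0$ consists of all of $X$, all of $Y$, and the first cospan of $W$. Block $1$ consists of the second cospan of $W$, whose two arrows are equal, and the last regular heights of $X$ and $Y$. The colimit of block $1$ is $W(s_1)$, so the procedure succeeds just when block $0$ has a colimit.
\end{example}

\subsection{Correctness}

\begin{theorem}[{\cite[Theorem~33]{RV}}]\label{thm:main}
Suppose that $\cC$ has a terminal object. A non-empty connected diagram $D:\cJ\to Z_\cC$ has a colimit if and only if the procedure of Definition~\ref{def:procedure} succeeds, and in that case the output is a colimit of $D$.
\end{theorem}

We first describe the cocones on $D$, and then the morphisms between them. Both lemmas hold for any category $\cC$.

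\begin{lemma}[Cocones]\label{lem:cocones}
Let $u$ be a cocone on $SD$. Assembly is a bijection from families of cocones, one on each block $B^u_k$, to cocones on $D$ over $u$.
\end{lemma}

\begin{proof}
Let $\mu$ be the assembly of $(\alpha^k)$, and let $\sigma:i\to j$. The maps $\mu_jD(\sigma)$ and $\mu_i$ have the same monotone map, because $u$ is a cocone. They have the same components, because the $\alpha^k$ respect arrows of type~(ii). So $\mu$ is a cocone.

Conversely, let $\mu$ be a cocone over $u$ with apex $Y$, and put $\mu^k(j,x)=\mu_j^k(x)$. These legs respect arrows of type~(i), since each $\mu_j^k$ is a cocone. They respect types~(ii) and~(iii) by equations~\eqref{eq:comp1} and~\eqref{eq:comp2}, applied to $\mu_i=\mu_jD(\sigma)$. So $\mu^k$ is a cocone on $B^u_k$. By Definition~\ref{def:map}, cut $k$ carries $Y(r_k)$, and the legs of $\mu^k$ on cuts $k,k+1$ are $f^Y_k,b^Y_k$. Hence the two constructions are mutually inverse.
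\end{proof}

We continue to write $\mu^k$ for the cocone on the $k$th block determined by $\mu$.

\begin{lemma}[Morphisms]\label{lem:hom}
Let $\lambda$ and $\mu$ be cocones on $D$, over cocones $w$ and $u$ with apices $[n]$ and $[m]$. Then $h\mapsto(Sh,(h_k))$ is a bijection
\begin{equation}\label{eq:hom}
\Hom(\lambda,\mu)\;\cong\;\coprod_{v\in\Hom(w,u)}\ \prod_{k\in[n]}\Hom\big(\lambda^k,\ \mu^{v(k)}|_{B^w_k}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $L$ and $Y$ be the apices of $\lambda$ and $\mu$. If $h\lambda=\mu$, then $v=Sh$ satisfies $vw=u$, and~\eqref{eq:comp1} gives
\begin{equation}\label{eq:block}
h_k\lambda^k=\mu^{v(k)}\quad\text{on }B^w_k.
\end{equation}
So the map is well defined. It is injective, since $h$ consists of $v$ and the $h_k$.

Now take any $v\in\Hom(w,u)$ and any morphisms $h_k$ satisfying~\eqref{eq:block}. We check that they form a zigzag map $h:L\to Y$. Cut $l$ of $u$ is cut $v'(l)$ of $w$, so $L(r_{v'(l)})=Y(r_l)$. Fix $l\in[m]$. For $v'(l)\leq k\leq v'(l+1)$, cut $k$ of $w$ lies in $B^u_l$; let $c_k:L(r_k)\to Y(s_l)$ be the leg of $\mu^l$ on it. When $v(k)=l$, evaluating~\eqref{eq:block} on cuts $k$ and $k+1$ gives
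\[
h_kf^L_k=c_k,\qquad h_kb^L_k=c_{k+1}.
\]
Thus the $h_k$ and $c_k$ form a cocone on the $l$th piece of $L$. Its end legs are the legs of $\mu^l$ on cuts $l$ and $l+1$ of $u$, which are $f^Y_l$ and $b^Y_l$. So $h$ is a zigzag map. Finally $h\lambda_j=\mu_j$: the monotone maps agree since $vw=u$, and the components agree by~\eqref{eq:block}.
\end{proof}

\subsection{The output is a colimit}

\begin{proposition}\label{prop:sound}
Let $\lambda$ be a cocone on $D$ over $w$. If $w$ and every $\lambda^k$ are colimits, then so is $\lambda$.
\end{proposition}

\begin{proof}
For every $\mu$, the right-hand side of~\eqref{eq:hom} has one summand, and each factor of that summand is a singleton.
\end{proof}

\subsection{Every colimit is found}

\begin{proposition}\label{prop:base}
Suppose that $\cC$ has a terminal object. If $\lambda$ is a colimit of $D$, then $w=S\lambda$ is a colimit of $SD$.
\end{proposition}

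\begin{proof}
Given a cocone $u$ on $SD$, assemble $\mu$ over $u$ from the cocones whose apex is the terminal object. Every factor in~\eqref{eq:hom} is then a singleton. So $\Hom(w,u)\cong\Hom(\lambda,\mu)$, which is a singleton.
\end{proof}

\begin{proposition}\label{prop:blocks}
If $\lambda$ and $w=S\lambda$ are colimits, then so is every $\lambda^k$.
\end{proposition}

\begin{proof}
Given a cocone $\alpha$ on $B^w_k$, assemble $\mu$ over $w$ with $\mu^k=\alpha$ and $\mu^l=\lambda^l$ for $l\neq k$. Since $\Hom(w,w)=\{\mathrm{id}\}$, formula~\eqref{eq:hom} shows that $\prod_l\Hom(\lambda^l,\mu^l)$ is a singleton. Hence so is its factor $\Hom(\lambda^k,\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the procedure succeeds, its output is a cocone by Lemma~\ref{lem:cocones}, and a colimit by Proposition~\ref{prop:sound}. Conversely, suppose that $D$ has a colimit $\lambda$. Step~(1) succeeds by Proposition~\ref{prop:base}, and it returns $S\lambda$, since every isomorphism in $\Delta$ is an identity. Step~(2) then succeeds by Proposition~\ref{prop:blocks}.
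\end{proof}

\section{Arbitrary base categories}\label{sec:general}

The typed diagrams of~\cite{RV} are iterated zigzags in a poset $\cL$ of labels, ordered by dimension. This poset has no terminal object if two labels share the top dimension, so it is useful to remove that hypothesis. We used it only in Proposition~\ref{prop:base}, to produce a cocone over a given $u$. In general we can cut down the colimit cocone itself, to produce a cocone over a refinement of $u$.

\begin{proposition}\label{prop:general}
For any category $\cC$, the functor $S:Z_\cC\to\Delta$ preserves connected colimits.
\end{proposition}

\begin{proof}
Let $\lambda$ be a colimit of $D$, let $w=S\lambda$ have apex $[n]$, and let $u$ be a cocone on $SD$ with apex $[m]$.

\emph{Uniqueness.} Write $w=p\bar w$, where $p$ is the inclusion into $[n]$ of the union of the images of the $w_j$. Assemble $\mu$ over $\bar w$ from the restrictions of $\lambda^{p(k)}$ to $B^{\bar w}_k$. By Lemma~\ref{lem:hom}, the map $p$ with identity components gives some $\pi\in\Hom(\mu,\lambda)$. Since $\lambda$ is a colimit, $\pi$ has a section, so $p$ is surjective. The $w_j$ are therefore jointly surjective, and $\Hom(w,u)$ has at most one element.

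\emph{Existence.} Let $T\subseteq[m]\times[n]$ be the set of all pairs $t_j(a)=(u_j(a),w_j(a))$, ordered lexicographically. Then $t$ is a cocone on $SD$, and the first projection $q:T\to[m]$ is monotone, with $qt=u$. It suffices to find a cocone $\mu$ on $D$ over $t$, because $h\in\Hom(\lambda,\mu)$ then gives $q\circ Sh\in\Hom(w,u)$. By Lemma~\ref{lem:cocones}, we need only one cocone on each block $B^t_\tau$.

Fix $\tau=(l,k)\in T$. The singular vertices of $B^t_\tau$ lie in $B^w_k$. Define a map $\rho$ from the vertices of $B^t_\tau$ to those of $B^w_k$ by fixing the singular ones and sending $(j,r_e)$ to $(j,r_{\rho_j(e)})$, where
\[
\rho_j(e)=\min\big(\max(e,w_j'(k)),\ w_j'(k+1)\big).
\]
A piece of positive length in $B^t_\tau$ already lies in $B^w_k$, and so is fixed by $\rho$. Hence arrows of types~(i) and~(ii) are fixed. For $\sigma:i\to j$ with $\varphi=SD(\sigma)$, the map $\varphi'$ is monotone and $\varphi'w_j'=w_i'$, so $\varphi'\rho_j=\rho_i\varphi'$. Hence arrows of type~(iii) go to arrows of type~(iii).

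It remains to see that $\rho$ preserves the objects carried by the vertices. A vertex moved by $\rho$ is a piece of length $0$, so it lies on the cut at which $B^t_\tau$ begins. This cut is connected by identity arrows, and so is its image under $\rho$. The cut contains a fixed vertex, since $\tau$ is a value of some $t_j$. So the cut and its image carry the same object. Therefore $x\mapsto\lambda^k(\rho(x))$ is a cocone on $B^t_\tau$.
\end{proof}

\begin{corollary}
Theorem~\ref{thm:main} holds for every category $\cC$. Consequently, for every $d\geq 1$, applying Definition~\ref{def:procedure} recursively to a connected diagram in the $d$-fold zigzag category $Z^d_\cC$ returns a colimit if one exists, and fails otherwise.
\end{corollary}

\begin{proof}
In the proof of Theorem~\ref{thm:main}, replace Proposition~\ref{prop:base} by Proposition~\ref{prop:general}. Every block is a connected diagram, since its pieces are connected and are joined along a cut. The second claim therefore follows by induction on $d$.
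\end{proof}

\end{document}
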